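\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\E}{\mathbb E}
\newcommand{\lE}{\mathbb E^{\log}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
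\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K_{\mathrm{rat}}}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Furstenberg systems of distal multiplicative actions]{Furstenberg systems of distal multiplicative actions and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis and Host described the logarithmic Furstenberg systems of bounded multiplicative functions. We prove a structure theorem for a much larger class of sequences, which contains the orbits of all distal and all finitely generated actions of $(\N,\times)$. Their Furstenberg systems have no irrational spectrum, and their coordinates are conditionally independent over the Pinsker factor, whose ergodic components are distal. It follows that products of shifts of such sequences are logarithmically orthogonal to every totally ergodic deterministic sequence of zero mean. Two examples show that the theorem is sharp. The distal components need not be infinite-step nilsystems, and the result fails for ordinary averages. The second example answers a question of Bergelson and Richter in the negative. The proof carries the entropy decrement argument through a tower of extensions of the multiplicative action.
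\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Main results}
A \emph{multiplicative system} $(Y,S)$ is a compact metric space $Y$ with homeomorphisms $S_n$, $n\in\N$, such that
$$
S_{mn}=S_m\circ S_n\quad\text{for all } m,n\in\N.
$$
The action extends to the group $\Q_+$ of positive rationals. It is \emph{distal} if $\inf_r d(S_ry,S_ry')>0$ whenever $y\ne y'$. The simplest examples are the rotations $S_ny=f(n)y$ of the unit circle, where $f$ is completely multiplicative of modulus one.

Frantzikinakis and Host \cite{FH18,FH21} proved that the logarithmic Furstenberg systems of bounded multiplicative functions have no irrational spectrum and are built from infinite-step nilsystems and Bernoulli systems. They deduced the logarithmic Sarnak conjecture for systems with countably many ergodic measures. Finer descriptions for special families of multiplicative functions were later found in \cite{GLR,FLR}.

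Bergelson and Richter \cite{BR} proposed that Sarnak's conjecture reflects a general disjointness between additive and multiplicative systems of low complexity. They stated this as a conjecture for \emph{finitely generated} actions, those for which only finitely many maps occur among the $S_p$ with $p$ prime, and they verified it against nilsystems and horocycle flows. They also asked whether disjointness holds for distal actions in the absence of local obstructions \cite[Question~1]{BR}. Two-point logarithmic correlations of the basic finitely generated examples, the bounded functions of $\Omega(n)$, were determined in \cite{CR}.

In this article we extend the structure theorem of \cite{FH21} from rotations to all distal actions. The following class contains these together with the finitely generated actions.

\begin{definition}\label{D:main}
A set $\cP$ of primes is \emph{large} if
$$
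\limsup_{x\to\infty}\frac1{\log\log x}\sum_{p\in\cP,\ p\le x}\frac1p>0.
$$
A factor map $\pi\colon Y\to Y'$ of multiplicative systems is \emph{$\P$-equicontinuous} if there is a large set $\cP$ with the following property: for every $\eps>0$ there is $\delta>0$ such that
$$
\pi y_1=\pi y_2,\quad d(y_1,y_2)\le\delta\quad\Longrightarrow\quad d(S_p^{-1}y_1,S_p^{-1}y_2)\le\eps\ \text{ for all }p\in\cP.
$$
A system is \emph{$\P$-equicontinuous} if its map to the one-point system is. It is \emph{$\P$-distal} if it is obtained from the one-point system by a countable, possibly transfinite, tower of $\P$-equicontinuous extensions and inverse limits. The set $\cP$ may change from one extension to the next.

A sequence $a$ with values in the closed unit disc $\U$ is \emph{$\P$-distal} if for every $\eps>0$ there are a $\P$-distal system $(Y,S)$, a point $y\in Y$ and $F\in C(Y)$ with
$$
\limsup_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac{|a(n)-F(S_ny)|}{n}\le\eps.
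$$
Sequences $a_1,\dots,a_\ell$ are \emph{jointly $\P$-equicontinuous} if for every $\eps$ they can all be approximated in this way using one $\P$-equicontinuous system and one point.
\end{definition}

The following examples are verified in Section~\ref{SS:examples}.
\begin{enumerate}[(E1)]
\item Any multiplicative functions $f_1,\dots,f_\ell\colon\N\to\U$ are jointly $\P$-equicontinuous.
\item A sequence $a\colon\N\to\U$ is $\P$-equicontinuous if $a(pn)=a(n)$ for all $n$ and all $p$ in some large set. The same holds if $a(n)=F(S_ny)$ for a finitely generated action by continuous maps, invertible or not.
\item Every distal system is $\P$-distal. In particular, $\e(Q(A_1(n),\dots,A_r(n)))$ is a $\P$-distal sequence for every real polynomial $Q$ and all completely additive $A_1,\dots,A_r\colon\N\to\R$. Here $\e(t):=e^{2\pi it}$.
\item Countable products of $\P$-distal systems are $\P$-distal, and so are finite products of $\P$-distal sequences.
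\end{enumerate}

We begin with the applications. An \emph{additive system} $(Z,R)$ is a homeomorphism $R$ of a compact metric space $Z$.

\begin{theorem}\label{T:weights}
Let $a_1,\dots,a_\ell$ be $\P$-distal sequences. Let $(Z,R)$ be an additive system, and let $z\in Z$ be generic, for logarithmic averages, for a measure $\nu$ of zero entropy. Assume that there is a countable set $\Lambda$ of irrational numbers such that almost every ergodic component of $\nu$ has all its eigenvalues in $\{1\}\cup\e(\Lambda)$. If $g\in C(Z)$ is orthogonal in $L^2(\nu)$ to the invariant functions, then for all $h_1,\dots,h_\ell\in\Z$
\begin{equation}\label{E:weights}
\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac{g(R^nz)\prod_{j=1}^\ell a_j(n+h_j)}n=0.
\end{equation}
\end{theorem}

\begin{remarks}
$\bullet$ The assumption on eigenvalues holds if $\nu$ has countably many ergodic components, all totally ergodic. That case, for multiplicative functions, is \cite[Theorem~1.3]{FH21}. It also holds if almost all components are weakly mixing, however many there are.

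$\bullet$ If $a_j(n)=F_j(S_ny)$ for a fixed $\P$-distal system and fixed $F_j\in C(Y)$, then the convergence is uniform in $y$.

$\bullet$ Split the primes into two large sets and write $n=n'n''$ accordingly. By (E2) and (E4), the theorem applies to $b(n')c(n'')$ for \emph{arbitrary} $b,c\colon\N\to\U$. Thus it contains a bilinear estimate for deterministic sequences.
\end{remarks}

The special case of an irrational rotation gives a higher degree form of \cite[Corollary~1.4]{FH21}.

\begin{corollary}
Let $A_1,\dots,A_r\colon\N\to\R$ be completely additive, let $Q_1,\dots,Q_\ell$ be real polynomials in $r$ variables, and let $h_1,\dots,h_\ell\in\N$. For every irrational $\alpha$, the sequence
$$
n\alpha+\sum_{j=1}^\ell Q_j\bigl(A_1(n+h_j),\dots,A_r(n+h_j)\bigr)
$$
is equidistributed modulo $1$ with respect to logarithmic averages.
\end{corollary}

For weights with rational spectrum, an assumption on the sequence is needed. We call $a$ \emph{locally aperiodic} if for every $r\in\Q$
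$$
\lim_{H\to\infty}\limsup_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac1n\Bigl|\frac1H\sum_{h=1}^Ha(n+h)\,\e(rh)\Bigr|=0.
$$

\begin{theorem}\label{T:iff}
A $\P$-equicontinuous sequence $a$ is locally aperiodic if and only if
$$
\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac{g(R^nz)\,a(n)}n=0
$$
for every additive system $(Z,R)$ with zero topological entropy and at most countably many ergodic measures, every $g\in C(Z)$ and every $z\in Z$. In that case the limit is uniform in $z$.
\end{theorem}

\begin{remark}
Strongly aperiodic multiplicative functions are locally aperiodic, because their two-point logarithmic correlations vanish \cite[Corollary~1.5]{Tao}. Hence the theorem contains \cite[Theorem~1.1]{FH21}.
\end{remark}

These statements follow from our main result. Joint Furstenberg systems are defined in Section~\ref{SS:Furst}, using logarithmic averages.

\begin{theorem}\label{T:structure}
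Consider a joint Furstenberg system of $\P$-distal sequences $a_1,\dots,a_\ell$, and let $W$ be its Pinsker factor. Then:
\begin{enumerate}[(i)]
\item The system has no irrational spectrum.
\item Its coordinates are conditionally independent given $W$. In particular, it is a factor of the direct product of $W$ and a Bernoulli system.
\item Almost every ergodic component of $W$ is distal.
\item If $a_1,\dots,a_\ell$ are jointly $\P$-equicontinuous, then almost every ergodic component of $W$ is an infinite-step nilsystem.
\end{enumerate}
\end{theorem}

By (E1) this contains \cite[Theorem~1.5]{FH21}. One would like to have part (iv) and Theorem~\ref{T:iff} for all distal actions, and to dispense with logarithmic averages. Both extensions fail one level above rotations.

\begin{theorem}\label{T:examples}
For each of the following properties there is a sequence $a(n)=F(S_ny)$ of modulus one that has it, where $F$ is continuous and $(Y,S)$ is a circle extension of a group rotation, and hence distal.
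\begin{enumerate}[(i)]
\item The sequence is locally aperiodic, but it correlates, for logarithmic averages, with a uniquely ergodic additive system of zero entropy. None of its Furstenberg systems satisfies the conclusion of Theorem~\ref{T:structure}(iv).
\item There are a uniquely ergodic additive system $(Z,R)$ of zero entropy whose invariant measure $\nu$ is mixing, a point $z$, and $g\in C(Z)$ with $\int g\,d\nu=0$, such that
$$
\limsup_{N\to\infty}\Bigl|\frac1N\sum_{n=1}^Ng(R^nz)\,a(n)\Bigr|>0.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
In (ii) every power of $R$ is uniquely ergodic, so there is no local obstruction. Thus \cite[Question~1]{BR}, which concerns ordinary averages, has a negative answer. By Theorem~\ref{T:weights}, its logarithmic version has a positive answer for all uniquely and totally ergodic additive systems.
\end{remark}

\subsection{Proof strategy}
As in Tao's work \cite{Tao}, multiplication by a prime $p$ turns a correlation at $n,n+1,\dots$ into one at $n,n+p,\dots$ with $p\mid n$, and the entropy decrement argument removes the condition $p\mid n$. For multiplicative functions, the observable $F$ only changes by a scalar in the process. The same mechanism works for approximately multiplicative sequences \cite{TT2}.

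For a distal action, $F$ becomes $F\circ S_p^{-1}$. These functions can be mutually orthogonal, so no finite alphabet describes them all and the argument does not apply. We climb the tower of Definition~\ref{D:main} instead. At each step, $F\circ S_p^{-1}$ is nearly a function of one finite partition and of the point in the previous level, although that point must be known to a precision that depends on $p$. The main new ingredient, Lemma~\ref{L:digits}, uses the independence already proved at the previous level to show that a fixed precision carries almost all the relevant information, uniformly in $p$.

Part (i) comes from a second use of the entropy decrement, in which the $p$-th roots of an eigenfunction play the role of the residues modulo $p$. It needs no information about nilsequences. We do not use the theorem of Tao and Ter\"av\"ainen \cite{TT1} on the vanishing of correlations, which was needed in \cite{FH21}.

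\subsection{Further remarks and questions}
Our results do not decide the Chowla or Sarnak conjecture for the M\"obius function. For two-point correlations of multiplicative functions, the removal of logarithmic averaging has recently been announced in \cite{OAI}. Theorem~\ref{T:examples}(ii) shows that it cannot be removed from Theorems~\ref{T:weights} and~\ref{T:structure}.

We leave two questions open. Does Theorem~\ref{T:structure}(iv) hold for the polynomial examples in (E3)? Does the orthogonality in Theorem~\ref{T:iff} hold for a distal system in which \emph{every} sequence $F(S_ny)$ is a constant plus a locally aperiodic sequence, once that constant is subtracted?

\subsection{Notation}
We write $\P$ for the primes, $[N]:=\{1,\dots,N\}$ and $\T:=\R/\Z$. The symbols $\E_{n\in A}$ and $\lE_{n\in A}$ denote averages over a finite set with weights proportional to $1$ and to $1/n$. We put $\lE_{p\in\P}:=\lim_{N}\lE_{p\in\P\cap[N]}$. Note that
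\begin{equation}\label{E:large}
c_p\ge0,\quad \lE_{p\in\P}\,c_p=0,\quad \cP\text{ large}\quad\Longrightarrow\quad\inf_{p\in\cP}c_p=0.
\end{equation}
Sequences on $\N$ are extended to $\Z$ by zero.

\section{Background in ergodic theory and topological dynamics}

\subsection{Furstenberg systems}\label{SS:Furst}
A \emph{system} $(X,\mu,T)$ is an invertible measure preserving transformation of a Lebesgue probability space. It need not be ergodic. We identify factors with invariant $\sigma$-algebras and write $TF:=F\circ T$. A system has \emph{no irrational spectrum} if $\e(\alpha)$ is not an eigenvalue on $L^2(\mu)$ for any irrational $\alpha$.

Regard $a=(a_1,\dots,a_\ell)$ as a point of $(\U^\ell)^\Z$, and let $T$ be the shift. A \emph{joint Furstenberg system} of $a_1,\dots,a_\ell$ is this shift with a weak-star limit of the measures $\lE_{n\in[N_i]}\delta_{T^na}$, where $N_i\to\infty$. Its \emph{coordinates} are the $\U^\ell$-valued random variables $x\mapsto x(h)$, $h\in\Z$.

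\subsection{Four factors}\label{SS:factors}
Every system has canonical factors
$$
\cK\subset\cZ\subset\cD\subset\Pi.
$$
We recall the facts that we need; see \cite{Fu81,Gl,HK05,HK18,Zi}.

The rational Kronecker factor $\cK$ is generated by the sets invariant under some power of $T$.

The factor $\cZ$ is the join of the Host--Kra factors. A bounded $F$ satisfies $\E(F|\cZ)=0$ exactly when all its Host--Kra seminorms vanish. Almost every ergodic component of a factor contained in $\cZ$ is an infinite-step nilsystem, that is, an inverse limit of ergodic nilsystems.

A system is \emph{weakly mixing over} a factor $\cC$ if $\E_{n\in[N]}\|\E(G\cdot T^nF|\cC)\|_2\to0$ for all bounded $F,G$ with $\E(F|\cC)=0$. The relatively independent square $X\times_\cC X$ is then also weakly mixing over $\cC$. By the Furstenberg--Zimmer theorem there is a smallest such factor, the maximal distal factor $\cD$. Almost every ergodic component of a factor contained in $\cD$ is distal.

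The factors $\cK,\cZ,\cD$ commute with restriction to an invariant set, and they do not change when $T$ is replaced by $T^p$. For $\cZ$ see \cite{Lei,HK18}. For $\cD$, observe that $\cD(T^p)$ is $T$-invariant, and that weak mixing over a $T$-invariant factor means the same for $T$ and for $T^p$.

The Pinsker factor $\Pi$ is the largest factor of zero entropy. For a finite partition $P$ and a factor $\cC\subset\Pi$ one has
\begin{equation}\label{E:Pinsker}
h(T^m,P\,|\,\cC)=h(T^m,P),\qquad H(P\,|\,\Pi)=\lim_{m\to\infty}h(T^m,P).
\end{equation}
The last limit is the same in a system and in any extension of it. So if $\cA$ is a factor and $\cW$ is the Pinsker factor of $\cA$, strict concavity of entropy gives
\begin{equation}\label{E:Pinsker2}
\E(F|\Pi)=\E(F|\cW)\qquad\text{for all }F\in L^2(\cA).
\end{equation}

We write $I(\cdot\,;\cdot\,|\,\cdot)$ for conditional mutual information. We use Pinsker's inequality in the form $\|\rho-\rho'\|\le\sqrt{2D(\rho\|\rho')}$, where the total variation norm is normalized to be at most $2$.

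\subsection{Convergence and disjointness results}
The next result is our only deep number theoretic input.

\begin{theorem}[\cite{FHK,WZ}]\label{T:primes}
Let $(X,\mu,T)$ be a system and $F_0,\dots,F_{k-1}\in L^\infty(\mu)$. If $\E(F_j|\cZ)=0$ for some $j$, then
$$
\lE_{p\in\P}\Bigl|\int\prod_{j=0}^{k-1}T^{jp}F_j\,d\mu\Bigr|=0.
$$
\end{theorem}

The cited papers, together with \cite{GT10,GT12,GTZ}, give this for ordinary averages over the primes and without absolute values. To insert the absolute values, apply their result to the functions $F_j\otimes\overline{F_j}$ on $X\times X$. Then sum by parts. See also \cite{Le}.

We also use two disjointness results.

\begin{theorem}[Berg \cite{Berg}; see also \cite{MRR}]\label{T:Berg}
An ergodic distal system is disjoint from every ergodic system with which it shares no eigenvalue other than $1$.
\end{theorem}

\begin{proposition}[{\cite[Proposition~5.1(i)]{FH21}}]\label{P:FH}
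Let $W$ be a system with no irrational spectrum whose ergodic components are infinite-step nilsystems. Let $Z$ be a zero entropy system with at most countably many ergodic components. If $F\in L^\infty(W)$ is orthogonal to $\cK$, then $\int F\otimes g\,d\sigma=0$ for every joining $\sigma$ and every $g\in L^\infty(Z)$.
\end{proposition}

\subsection{Examples of $\P$-distal sequences}\label{SS:examples}
For (E4), place the towers one after another.

For (E3), an orbit closure in a distal system is minimal. By Furstenberg's structure theorem \cite{Fu63}, it is a countable tower of isometric extensions, and these are $\P$-equicontinuous by compactness. This treats every sequence $F(S_ny)$. The statement about systems in (E3) is meant, and is only used, for such orbit closures.

Next let $G_d$ be the compact group of maps $\phi\colon\Q_+\to\T$ annihilated by every product of $d+1$ operators $\phi\mapsto\phi(m\,\cdot)-\phi$, and let $G_{-1}=\{0\}$. Translations act trivially on $G_i/G_{i-1}$, so each extension $G_d/G_{i-1}\to G_d/G_i$ is isometric. The polynomial examples are orbits in $G_d$ with $d=\deg Q$.

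For (E2), suppose that $a(pn)=a(n)$ for $p\in\cP$. Extend $a$ to $\Q_+$ by evaluating it at the numerator. On the orbit closure of this point of $\U^{\Q_+}$, the translations $S_p$ with $p\in\cP$ are the identity.

Now suppose that $S_p\in\{R_1,\dots,R_d\}$ for all $p$, with each $R_i$ occurring. Consider the point $v\mapsto R_1^{\max(v_1,0)}\cdots R_d^{\max(v_d,0)}y$ of $Y^{\Z^d}$, and let $p$ act by the $i$-th shift when $S_p=R_i$. This system is $\P$-equicontinuous, and the zero coordinate of the orbit is $S_ny$.

For (E1), write $f=\tilde fu$, where $\tilde f$ is completely multiplicative of modulus one and $u$ is multiplicative with $u(p)=|f(p)|$. Put $u_w(n):=\prod_{p^v\|n,\,p\le w}u(p^v)$. The upper mean of $|u-u_w|$ is at most
$$
\min\Bigl\{\sum_{p>w}\Bigl(\frac{1-|f(p)|}p+\frac2{p^2}\Bigr),\ \ 2\prod_{p\le w}\Bigl(1-\frac{1-|f(p)|}{2p}\Bigr)\Bigr\}.
$$
This tends to zero as $w\to\infty$, whether or not $\sum_p(1-|f(p)|)/p$ converges. Since $u_w(pn)=u_w(n)$ for $p>w$, finitely many sequences $\tilde fu_w$ come from one system in which every $S_p$ with $p>w$ is an isometry.

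We use $\P$-equicontinuity through the following observation.

\begin{lemma}\label{L:partition}
Let $\pi\colon Y\to Y'$ be $\P$-equicontinuous, with large set $\cP$. Let $F_0,\dots,F_{k-1}\colon Y\to[-1,1]$ be continuous and let $\eps>0$. There are a Borel map $u$ from $Y$ to a finite set and Borel functions $\Psi_{j,p}$ with values in $[-1,1]$ such that
$$
|F_j(S_p^{-1}y)-\Psi_{j,p}(u(y),\pi y)|\le\eps\qquad(y\in Y,\ p\in\cP,\ 0\le j<k).
$$
\end{lemma}

\begin{proof}
Let $u$ label a finite Borel partition into sets of sufficiently small diameter. Let $\Psi_{j,p}(i,y')$ be the maximum of $F_j\circ S_p^{-1}$ on $\overline{u^{-1}(i)}\cap\pi^{-1}(y')$, or $-1$ if this set is empty. This function is upper semicontinuous, hence Borel.
\end{proof}

\section{Correlations along the primes}

\subsection{An entropy estimate}
The next lemma is an abstract form of Tao's entropy decrement argument \cite{Tao}. The conditioning on smaller primes follows \cite{TT1}.

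\begin{lemma}\label{L:decrement}
Let $(X,\mu,T)$ be a system with a factor $\cB$. Let $\xi_p$, $p\in\P$, be random variables that are conditionally independent given $\cB$, and suppose that each $\cB_p:=\cB\vee\sigma(\xi_p)$ is $T$-invariant. Let $\phi_p\in L^\infty(\cB_p)$ satisfy
$$
\E(\phi_p|\cB)=0,\qquad\sum_{t=0}^{p-1}|T^t\phi_p|\le2p.
$$
Then for all $F_0,\dots,F_{k-1}\in L^\infty(\mu)$,
$$
\lE_{p\in\P}\Bigl|\int\phi_p\prod_{j=0}^{k-1}T^{jp}F_j\,d\mu\Bigr|=0.
$$
\end{lemma}

\begin{proof}
We have $\|\phi_p\|_1\le2$. By uniform approximation we may therefore assume that the $F_j$ are bounded by $1$ and are functions of one finite-valued random variable $w$. Put
$$
U_m:=(w\circ T^t)_{0\le t<k2^m},\qquad\cC_m:=\cB\vee\sigma(\xi_p\colon p\le2^m),\qquad h_m:=2^{-m}H(U_m|\cC_{m-1}).
$$
For $2^{m-1}<p\le2^m$ let $I_p:=I(U_m;\xi_p|\cB)$. Conditional independence gives
$$
I\bigl(U_m;\xi_p\,\big|\,\cB\vee\sigma(\xi_q\colon q<p)\bigr)\ge I_p.
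$$
Since $\cC_m$ is invariant, $H(U_{m+1}|\cC_m)\le2H(U_m|\cC_m)$. The chain rule now yields
$$
h_{m+1}\le h_m-2^{-m}\sum_{2^{m-1}<p\le2^m}I_p.
$$
Hence $\sum_pI_p/p\le2h_1<\infty$.

Let $J_p$ be the integral in the statement, and let $2^{m-1}<p\le 2^m$. Averaging the integrand over its translates by $T^t$, $0\le t<p$, we get $J_p=\int G(U_m(x),x)\,d\mu(x)$. Here, for each value $v$ of $U_m$, the function $G(v,\cdot)$ is a linear combination of the $T^t\phi_p$ with coefficients of modulus at most $1/p$. So it is $\cB_p$-measurable, bounded by $2$, and has zero conditional expectation on $\cB$. Therefore
$$
J_p=\sum_v\int G(v,\cdot)\,\bigl(\mu(U_m=v\,|\,\cB_p)-\mu(U_m=v\,|\,\cB)\bigr)\,d\mu.
$$
Pinsker's inequality gives $|J_p|\le2\sqrt{2I_p}$. Thus $\sum_p|J_p|^2/p<\infty$, and the result follows from the Cauchy--Schwarz inequality and the divergence of $\sum_p1/p$.
\end{proof}

\subsection{Restriction to the multiples of a prime}
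Suppose that $(X,\mu,T)$ has as a factor the rotation $s\mapsto s+1$ on the profinite integers $\widehat\Z$. Put
$$
X_p:=\{s\in p\widehat\Z\}\in\cK,\qquad\mu_p:=p\,\mathbf 1_{X_p}\,\mu.
$$
The probability measure $\mu_p$ is $T^p$-invariant. Let $\mu=\int\lambda_x\,d\mu(x)$ be the disintegration over $\cD$, and fix $k\in\N$. For a random variable $w$, let $\Delta_p(w)(x)$ be the total variation distance between the law of $(w\circ T^{jp})_{0\le j<k}$ under $\lambda_x$ and the product of its $k$ marginals.

\begin{proposition}\label{P:multiples}
Let $F_0,\dots,F_{k-1}\in L^\infty(\mu)$ and $\Phi_p:=\prod_{j=0}^{k-1}T^{jp}F_j$.
\begin{enumerate}[(i)]
\item We have $\lE_{p\in\P}\bigl|\int\Phi_p\,d\mu_p-\int\Phi_p\,d\mu\bigr|=0$.
\item If $\E(F_j|\cZ)=0$ for some $j$, then $\lE_{p\in\P}\bigl|\int\Phi_p\,d\mu_p\bigr|=0$.
\item If $w$ takes finitely many values, then $\lE_{p\in\P}\int\Delta_p(w)\,d\mu_p=0$.
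\end{enumerate}
\end{proposition}

\begin{proof}
For (i), apply Lemma~\ref{L:decrement} with $\cB$ trivial, $\xi_p=s\bmod p$ and $\phi_p=p\mathbf 1_{X_p}-1$. Part (ii) follows from (i) and Theorem~\ref{T:primes}.

The function $\Delta_p(w)$ is a fixed finite sum of terms $|\E(\Phi_p|\cD)-\prod_jT^{jp}\E(F_j|\cD)|$, in which the $F_j$ are indicators. Split each $F_j$ into $\E(F_j|\cD)$ and the remainder. To prove (iii), it then suffices to show that
$$
\lE_{p\in\P}\int|\E(\Phi_p|\cD)|^2\,d\mu_p=0\qquad\text{if }\E(F_i|\cD)=0\text{ for some }i.
$$
Since $X_p\in\cD$, this integral is the one in (ii) for the system $X\times_\cD X$ and the functions $F_j\otimes\overline{F_j}$. That system is weakly mixing over $\cD$, so its factor $\cZ$ is contained in $\cD$. Moreover $\E(F_i\otimes\overline{F_i}\,|\,\cD)=0$. Hence (ii) applies.
\end{proof}

\subsection{A system that records dilations}\label{SS:model}
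Fix a multiplicative system $(Y,S)$, points $y^{(i)}\in Y$, integers $N_i\to\infty$, and an irrational $\alpha$. Let $\widehat\Q$ be the compact group of characters of $\Q$, and put
$$
X:=\widehat\Z\times\widehat\Q\times Y^\Q.
$$
We denote the coordinates by $s$, $(\chi_r)_{r\in\Q}$ and $(y_t)_{t\in\Q}$, and regard them as random variables. Define
\begin{align*}
T(s,(\chi_r),(y_t))&:=(s+1,(\e(r\alpha)\chi_r),(y_{t+1})),\\
M_p(s,(\chi_r),(y_t))&:=(ps,(\chi_{pr}),(S_py_{t/p})).
\end{align*}
Then $M_p$ is a homeomorphism of $X$ onto $X_p$, and
\begin{equation}\label{E:relations}
M_pT=T^pM_p,\qquad\chi_r=\chi_{r/p}\circ M_p,\qquad y_j=S_p^{-1}(y_{jp}\circ M_p).
\end{equation}
With the convention $S_0:=\mathrm{id}$, let
$$
x_i(n):=\bigl(n,(\e(r\alpha n))_r,(S_{|n+t|}y^{(i)})_t\bigr).
$$
After passing to a subsequence, the measures $\lE_{n\in[N_i]}\delta_{x_i(n)}$ converge to a measure $\mu$. It is $T$-invariant, since $Tx_i(n)=x_i(n+1)$. We call $(X,\mu,T)$ a \emph{model} of $(Y,S)$.

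\begin{lemma}\label{L:model}
The map $M_p$ is an isomorphism from $(X,\mu,T)$ to $(X_p,\mu_p,T^p)$. If $\cC$ is one of $\cK,\cZ,\cD$, then $\E(G\circ M_p|\cC)=\E(G|\cC)\circ M_p$ for every $G\in L^\infty(\mu)$.
\end{lemma}

\begin{proof}
The points $M_px_i(n)$ and $x_i(pn)$ differ at most in the coordinate $t=-pn$. So for continuous $G$,
$$
\int G\circ M_p\,d\mu=\lim_i\lE_{n\in[N_i]}G(x_i(pn))=\lim_i\lE_{n\in[N_i]}\,p\mathbf 1_{p\mid n}\,G(x_i(n))=\int G\,d\mu_p.
$$
This proves the first claim. It is the only step of the structure theorem that needs logarithmic averages. By Section~\ref{SS:factors}, the factor $\cC$ of $(X_p,\mu_p,T^p)$ is the restriction to $X_p$ of the factor $\cC$ of $(X,\mu,T)$. Since $X_p\in\cC$, the second claim follows.
\end{proof}

\section{The structure of Furstenberg systems of $\P$-distal sequences}

In this section $(Y,S)$ is $\P$-distal and $(X,\mu,T)$ is a model of it. The first two propositions are proved by induction along the tower, for the images of the variables $y_h$ in each level. Both are clear for the one-point system, and both pass to inverse limits by approximation. So only the successor step needs proof. In that step we denote the extension by $\pi\colon Y\to Y'$ and its large set by $\cP$, and we put $y'_h:=\pi(y_h)$.

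\subsection{Absence of irrational spectrum}

\begin{proposition}\label{P:spectrum}
Let $\cY:=\cK\vee\sigma(y_h\colon h\in\Z)$. Then $\E(\chi_r|\cY)=0$ for every non-zero $r\in\Q$. Consequently $\e(\alpha)$ is not an eigenvalue of $\cY$.
\end{proposition}

\begin{proof}
For the one-point system, $\chi_r$ is orthogonal to $\cK$ because its eigenvalue is irrational. Assume the first claim for $\cY':=\cK\vee\sigma(y_h'\colon h\in\Z)$. Fix $r\neq0$ and put
$$
\cB:=\cY'\vee\sigma(\chi_r),\qquad\xi_p:=\chi_{r/p}.
$$
Then $\xi_p^p=\chi_r$, and $\cB$ and $\cB\vee\sigma(\xi_p)$ are invariant.

Take finitely many integers $0\le c_p<p$, not all zero. For $m\in\Z$ the number $r':=r(m+\sum_pc_p/p)$ is non-zero, so $\chi_r^m\prod_p\xi_p^{c_p}=\chi_{r'}$ is orthogonal to $L^2(\cY')$. Hence $\E(\prod_p\xi_p^{c_p}\,|\,\cB)=0$. This means that, given $\cB$, the $\xi_p$ are independent and $\xi_p$ is uniform on the $p$-th roots of $\chi_r$.

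It suffices to show that
$$
J:=\int\chi_r\,v\prod_{j=0}^{k-1}F_j(y_j)\,d\mu
$$
vanishes whenever $v$ is $\cK$-measurable, $|v|\le1$, and the $F_j\colon Y\to[-1,1]$ are continuous. By \eqref{E:relations} and Lemma~\ref{L:model},
$$
J=\int\xi_p\,v_p\prod_{j=0}^{k-1}F_j(S_p^{-1}y_{jp})\,d\mu_p,
$$
where $v_p$ is $\cK$-measurable and $|v_p|\le1$.

Let $\eps>0$ and apply Lemma~\ref{L:partition}. For $p\in\cP$, the number $J$ is within $k\eps$ of the sum, over all tuples $(i_0,\dots,i_{k-1})$ of values of $u$, of the integrals
$$
\int\phi_p\prod_{j=0}^{k-1}T^{jp}\mathbf 1_{u(y_0)=i_j}\,d\mu,\qquad
\phi_p:=p\mathbf 1_{X_p}\,\xi_p\,v_p\prod_{j=0}^{k-1}\Psi_{j,p}(i_j,y'_{jp}).
$$
Put $\phi_p:=0$ for $p\notin\cP$. Every factor of $\phi_p$ other than $\xi_p$ is $\cY'$-measurable, so $\E(\phi_p|\cB)=0$. Also $\sum_{t<p}|T^t\phi_p|\le p$. Lemma~\ref{L:decrement} applies to each of the finitely many tuples, and \eqref{E:large} gives $|J|\le k\eps$. Thus $J=0$.

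Finally, suppose that $G\in L^2(\cY)$ and $TG=\e(\alpha)G$. Then $v:=G\overline{\chi_1}$ is invariant, hence $\cY$-measurable. So $\|G\|_2^2=\int\overline Gv\chi_1\,d\mu=0$.
\end{proof}

\subsection{Conditional independence}
We write $H_x$ and $I_x$ for entropy and information computed under $\lambda_x$. For a process $(w_t)$ and $B\subset\Z$ we put $w_B:=(w_t)_{t\in B}$.

\begin{lemma}\label{L:digits}
Suppose that the $y'_t$, $t\in\Z$, are conditionally independent given $\cD$. Let $u$ be a finite-valued Borel map on $Y$, let $u_t:=u(y_t)$, and let $\eta>0$. There are a finite-valued Borel map $c$ on $Y'$ and a function $\iota\ge0$ with $\int\iota\,d\mu\le\eta$ such that, with $c_t:=c(y'_t)$,
$$
I_x(u_B;y'_B\,|\,c_B)\le\sum_{t\in B}\iota(T^tx)
$$
for every finite $B\subset\Z$ and almost every $x$.
\end{lemma}

\begin{proof}
Let $c^{1},c^{2},\dots$ label finite partitions of $Y'$ that increase to the Borel $\sigma$-algebra, and let $c^\infty$ be the identity map. For $m\le\infty$ put
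$$
e_m(L):=\int H_x\bigl(u_{[L]}\,\big|\,c^m_{[L]}\bigr)\,d\mu(x).
$$
This is subadditive in $L$, so $r_m:=\lim_Le_m(L)/L=\inf_Le_m(L)/L$. For fixed $L$, martingale convergence shows that $e_m(L)$ decreases to $e_\infty(L)$. Interchanging the two infima gives $\inf_{m<\infty}r_m=r_\infty$. Choose $m<\infty$ with $r_m-r_\infty\le\eta$, and put $c:=c^m$. Then
\begin{equation}\label{E:rate}
\lim_{L\to\infty}\frac1L\int I_x\bigl(u_{[L]};y'_{[L]}\,\big|\,c_{[L]}\bigr)\,d\mu(x)=r_m-r_\infty\le\eta.
\end{equation}

For $t\in B$ let $B_t:=\{t'\in B\colon t'<t\}$. Under $\lambda_x$, and given $c_t$, the variable $y'_t$ is independent of $(c_B,y'_{B_t})$. The chain rule therefore gives
\begin{equation}\label{E:chain}
I_x(u_B;y'_B\,|\,c_B)=\sum_{t\in B}I_x(y'_t;u_B\,|\,c_B,y'_{B_t})=\sum_{t\in B}I_x(y'_t;u_B,c_B,y'_{B_t}\,|\,c_t).
\end{equation}
Each term of the last sum can only increase when $B$ is enlarged. Let $\iota_K(x)$ be the term with $t=0$ for $B=\{-K,\dots,K\}$, and put $\iota:=\sup_K\iota_K$. Since $T_*\lambda_x=\lambda_{Tx}$, the term of index $t$ in \eqref{E:chain} is at most $\iota(T^tx)$.

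When $B=[L]$ and $K<t\le L-K$, the same term is at least $\iota_K(T^tx)$. So \eqref{E:rate} implies $\int\iota_K\,d\mu\le\eta$ for every $K$, and monotone convergence completes the proof.
\end{proof}

\begin{proposition}\label{P:independence}
The variables $y_h$, $h\in\Z$, are conditionally independent given $\cD$.
\end{proposition}

\begin{proof}
Assume this for the $y'_h$, and fix $k$. We first show that for every finite-valued Borel map $u$ on $Y$,
\begin{equation}\label{E:TV}
\lE_{p\in\P}\int\Delta_p(u_0,y'_0)\,d\mu_p=0.
\end{equation}

Given $\eta>0$, take $c$ and $\iota$ from Lemma~\ref{L:digits}. Let $B:=\{0,p,\dots,(k-1)p\}$, and let $\rho$ be the law of $(u_B,y'_B)$ under $\lambda_x$. Define a second law $\rho'$ as follows. First sample $(u_B,c_B)$ from its law under $\lambda_x$. Then sample the $y'_t$ independently, each from its conditional law given $c_t$. By the induction hypothesis, this second step uses the true conditional law of $y'_B$ given $c_B$. Hence
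$$
D(\rho\|\rho')=I_x(u_B;y'_B\,|\,c_B).
$$

The law $\rho'$ is obtained from that of $(u_B,c_B)$ by applying a Markov kernel at each site separately. Its distance from the product of its marginals is therefore at most $\Delta_p(u_0,c_0)(x)$. Each of the $k$ marginals of $\rho$ is within $\|\rho-\rho'\|$ of the corresponding marginal of $\rho'$. By Pinsker's inequality and Lemma~\ref{L:digits},
$$
\Delta_p(u_0,y'_0)\le\Delta_p(u_0,c_0)+(k+1)\Bigl(2\sum_{t\in B}T^t\iota\Bigr)^{1/2}.
$$
The left side is at most $2$. With $\psi:=\min(1,\sqrt\iota)$ we may thus replace the last term by $2(k+1)\sum_{t\in B}T^t\psi$. Since $\mu_p$ is $T^p$-invariant,
$$
\int\Delta_p(u_0,y'_0)\,d\mu_p\le\int\Delta_p(u_0,c_0)\,d\mu_p+2k(k+1)\int\psi\,d\mu_p.
$$
We average over $p$ using Proposition~\ref{P:multiples}. By part (iii), the first integral on the right has average zero. By part (i), the second has average $\int\psi\,d\mu\le\sqrt\eta$. Letting $\eta\to0$ proves \eqref{E:TV}.

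Now let $F_0,\dots,F_{k-1}\colon Y\to[-1,1]$ be continuous, and put
$$
\Gamma:=\int\Bigl|\E\Bigl(\prod_jF_j(y_j)\Bigm|\cD\Bigr)-\prod_j\E(F_j(y_j)\,|\,\cD)\Bigr|\,d\mu.
$$
By \eqref{E:relations} and Lemma~\ref{L:model}, $\Gamma$ is unchanged if we replace $\mu$ by $\mu_p$ and each $F_j(y_j)$ by $F_j(S_p^{-1}y_{jp})$. Let $\eps>0$ and take $u$ from Lemma~\ref{L:partition}. Then
$$
\Gamma\le2k\eps+\int\Delta_p(u_0,y'_0)\,d\mu_p\qquad\text{for all }p\in\cP.
$$
By \eqref{E:TV} and \eqref{E:large}, $\Gamma\le2k\eps$. So $\Gamma=0$, and the result follows by stationarity.
\end{proof}

\subsection{The equicontinuous case}

\begin{proposition}\label{P:nil}
If $F\in C(Y)$ is lifted from a $\P$-equicontinuous factor of $Y$, then $\E(F(y_0)|\cD)$ is $\cZ$-measurable.
\end{proposition}

\begin{proof}
We may assume that $F$ is real. For $G\in C(Y)$ put
$$
b_G:=\E(G(y_0)|\cD)-\E(G(y_0)|\cZ).
$$
This is linear in $G$, it is bounded by $2\|G\|_\infty$, and $\E(b_G|\cZ)=0$. Let $G_p:=F\circ S_p^{-1}$. Lemma~\ref{L:model} gives $b_F=b_{G_p}\circ M_p$. So for all integers $m_1,\dots,m_{k-1}\ge0$,
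$$
\int b_F\prod_{j=1}^{k-1}T^jb_F^{m_j}\,d\mu=\int b_{G_p}\prod_{j=1}^{k-1}T^{jp}b_{G_p}^{m_j}\,d\mu_p.
$$
By the Arzel\`a--Ascoli theorem, $\{G_p\colon p\in\cP\}$ is totally bounded for some large set $\cP$. Apply Proposition~\ref{P:multiples}(ii) to each member of a finite $\eps$-net, use \eqref{E:large}, and let $\eps\to0$. This shows that the left side is zero.

It follows that $b_F$ is orthogonal to every bounded function of $(T^jb_F)_{j\ge1}$. But $b_F$ is measurable with respect to the zero entropy factor $\cD$, so it is itself such a function. Hence $b_F=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:structure}}\label{SS:proof}
Let the Furstenberg system be taken along $(N_i)$, and let $\alpha$ be irrational. For each $j$ and $m$, approximate $a_j$ within $1/m$ as in Definition~\ref{D:main}, using a function $F_{j,m}$ with values in $\U$. By (E4), all these functions may be defined on one $\P$-distal system $Y$, with one starting point. Form a model along a subsequence of $(N_i)$.

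The functions $F_{j,m}(y_0)$ converge in $L^1(\mu)$ as $m\to\infty$. Call the limit $A_j$, and put $A:=(A_1,\dots,A_\ell)$. Then $A$ is a measurable function of $y_0$, and the moments of the process $(A\circ T^h)_{h\in\Z}$ are the correlations of $a_1,\dots,a_\ell$. So the factor $\cA$ generated by this process is the given Furstenberg system. Let $\cW$ be its Pinsker factor.

Since $\cA\subset\cY$ and $\alpha$ was arbitrary, Proposition~\ref{P:spectrum} gives (i).

Let $P$ be a finite partition measurable with respect to $(A\circ T^h)_{|h|\le L}$. If $m>2L$, its translates under $T^m$ are conditionally independent given $\cD$, by Proposition~\ref{P:independence}. Thus $h(T^m,P\,|\,\cD)=H(P|\cD)$, and \eqref{E:Pinsker} gives $H(P|\Pi)=H(P|\cD)$. Since $\cD\subset\Pi$, the conditional probabilities of the atoms of $P$ agree. Together with \eqref{E:Pinsker2}, this yields
\begin{equation}\label{E:same}
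\E(G|\cD)=\E(G|\Pi)=\E(G|\cW)\qquad\text{for all }G\in L^2(\cA).
\end{equation}
Taking $G\in L^2(\cW)$ shows that $\cW\subset\cD$, which gives (iii).

Equation \eqref{E:same} and Proposition~\ref{P:independence} show that the coordinates are conditionally independent given $\cW$. Let $\theta_w$ be the conditional law of $A$ at $w\in W$. Choose a measurable $\Theta\colon W\times[0,1]\to\U^\ell$ such that $\Theta(w,\cdot)$ carries Lebesgue measure to $\theta_w$. Then
$$
(w,(t_h)_{h\in\Z})\longmapsto(\Theta(T^hw,t_h))_{h\in\Z}
$$
is a factor map from $W\times[0,1]^\Z$ to the Furstenberg system. This proves (ii).

In case (iv), we choose $F_{1,m},\dots,F_{\ell,m}$ on a common $\P$-equicontinuous factor of $Y$. By Proposition~\ref{P:nil} and passage to the limit, $\E(\phi(A)|\cD)$ is $\cZ$-measurable for every $\phi\in C(\U^\ell)$. By conditional independence, the same holds for $\E(G|\cD)$ for every $G\in L^2(\cA)$. Hence $\cW\subset\cZ$, which gives (iv). \qed

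\begin{remark}
The model allows the starting point to depend on $i$. So for fixed $Y$ and $F_j$, conclusions (i)--(iii) also hold for limits of the measures $\lE_{n\in[N_i]}\delta_{T^na^{(i)}}$, where $a^{(i)}_j(n)=F_j(S_ny^{(i)})$.
\end{remark}

\section{Proof of Theorems~\ref{T:weights} and~\ref{T:iff}}

\subsection{Proof of Theorem~\ref{T:weights}}
Every limit point of the averages in \eqref{E:weights} has the form $\int G\otimes g\,d\sigma$. Here $\sigma$ is a joining of a joint Furstenberg system with $(Z,\nu,R)$, and $G$ is a product of coordinate functions. As $\nu$ has zero entropy, $g$ is measurable with respect to the Pinsker factor of $\sigma$. By \eqref{E:Pinsker2} we may replace $G$ by $\E(G|\cW)$, and regard $\sigma$ as a joining of $W$ and $Z$.

Let $\alpha\in\Lambda$. By Theorem~\ref{T:structure}(i) and the pointwise ergodic theorem, $\E_{n\in[N]}\e(-n\alpha)T^nF\to0$ almost everywhere for each bounded $F$ on $W$. Let $F$ run over the indicators of a countable generating algebra. We find that almost no ergodic component of $W$ has the eigenvalue $\e(\alpha)$.

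Since $\Lambda$ is countable, almost every ergodic component of $\sigma$ joins two ergodic systems with no common eigenvalue other than $1$. The first of them is distal, by Theorem~\ref{T:structure}(iii). By Theorem~\ref{T:Berg}, the component is a product measure. The function $g$ has integral zero on almost every component of $\nu$, so the limit point is zero.

Uniformity in $y$ follows by the same argument from the remark in Section~\ref{SS:proof}. \qed

\subsection{Proof of Theorem~\ref{T:iff}}\label{SS:iff}
Suppose that $a$ is locally aperiodic. Any limit of $\lE_{n\in[N_i]}\,a(n)g(R^nz_i)$, with $z_i\in Z$ and $N_i\to\infty$, equals $\int G\otimes g\,d\sigma$. Here $G$ is the zero coordinate of a Furstenberg system of $a$, and $\sigma$ joins this system to one with zero entropy and at most countably many ergodic components.

By the mean ergodic theorem, local aperiodicity implies that $G$ is orthogonal to $\cK$. As before, we may replace $G$ by $\E(G|\cW)$, which is also orthogonal to $\cK$. The integral now vanishes by Theorem~\ref{T:structure}(i),(iv) and Proposition~\ref{P:FH}.

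Conversely, suppose that $a$ is not locally aperiodic. Then there are $r\in\Q$, $\delta>0$ and $H_j,N_j\to\infty$ such that
$$
\lE_{n\in[N_j]}\bigl|\E_{h\in[H_j]}\,a(n+h)\e(r(n+h))\bigr|\ge\delta.
$$
We may require that $\log N_{j-1}=o(\log N_j)$ and $H_j=o(N_{j-1})$. Cut $(N_{j-1},N_j]$, apart from its two ends, into intervals of length $H_j$, using the best of the $H_j$ offsets. On each interval let $\omega(n)$ be a constant fourth root of unity for which the real part of $\sum a(n)\e(rn)\omega(n)$ is at least half its modulus. Put $\omega(n):=1$ elsewhere. Then
$$
\liminf_j\ \mathrm{Re}\ \lE_{n\in[N_j]}\,a(n)\e(rn)\omega(n)\ge\delta/2.
$$
The points where $\omega$ changes have zero upper Banach density. So the subshift generated by $\e(rn)\omega(n)$ has finitely many ergodic measures, all periodic, and it has zero entropy. \qed

\section{Proof of Theorem~\ref{T:examples}}

Both examples are infinite sums of coboundaries, as in \cite{Fu61}. Let $K_j$ be compact metrizable abelian groups, let $\kappa_j\colon\Q_+\to K_j$ be homomorphisms, and let $\beta_j\colon K_j\to\R$ be continuous with
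\begin{equation}\label{E:summable}
\sum_j\|\beta_j(\cdot+\kappa_j(p))-\beta_j\|_\infty<\infty\qquad\text{for every prime }p.
\end{equation}
On $(\prod_jK_j)\times\T$ define
$$
S_n(x,t):=\Bigl((x_j+\kappa_j(n))_j,\ t+\sum_j\bigl(\beta_j(x_j+\kappa_j(n))-\beta_j(x_j)\bigr)\Bigr).
$$
This is a circle extension of a rotation, and it generates the sequence
\begin{equation}\label{E:a}
a(n)=\e\Bigl(\sum_j\bigl(\beta_j(\kappa_j(n))-\beta_j(\kappa_j(1))\bigr)\Bigr).
\end{equation}

\subsection{Nilsystems do not suffice}
Let $p_1<p_2<\cdots$ be the primes.

\begin{lemma}\label{L:B}
For every $j\in\N$ there is a continuous $B_j\colon\T\to[0,1]$ such that
$$
\|B_j(p_i\,\cdot)-B_j\|_\infty\le2^{-j}\quad(i\le j),\qquad\Bigl|\int\e(mB_j)\Bigr|\le2^{-j}\quad(1\le|m|\le j).
$$
\end{lemma}

\begin{proof}
Multiplication by $p_1,\dots,p_j$ defines an essentially free measure preserving action of $\Z^j$ on the solenoid dual to $\Z[1/(p_1\cdots p_j)]$. Let $\delta>0$. By the Rokhlin lemma for $\Z^j$ \cite{Co}, there is a function on the solenoid that is uniformly distributed on $[0,1]$ and is moved by at most $\delta$ in $L^1$ by each generator. Indeed, take it constant on the columns of a large tower.

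Approximate this function by a continuous function of one circle coordinate. We obtain a continuous $\psi\colon\T\to[0,1]$ with $\|\psi(p_i\,\cdot)-\psi\|_1\le3\delta$ for $i\le j$, and $|\int\e(m\psi)|\le2\pi|m|\delta$ for $m\neq0$.

Let $B_j$ be the average of $\psi(p_1^{c_1}\cdots p_j^{c_j}\,\cdot)$ over $0\le c_i<2^j$. The first estimate follows by telescoping. The second holds for small $\delta$, because $\|B_j-\psi\|_1\le3j2^j\delta$.
\end{proof}

Put $L_0:=1$. Choose primes $q_j>\max(8^j,L_{j-1})$ inductively, and put $L_j:=j!\,q_1\cdots q_j$. We take $q_j$ so large that
\begin{align}
|B_j(x+h/q_j)-B_j(x)|&\le2^{-j}&&(x\in\T,\ |h|\le L_{j-1}),\label{E:slow}\\
\bigl|\E_{n\in[q_j]}\,\e(mB_j(n/q_j))\bigr|&\le2^{1-j}&&(1\le|m|\le j).\label{E:mean}
\end{align}
Let $K_j:=(\Z/q_j\Z)^\times$. Let $\kappa_j(n)$ be the residue of $n$ after all factors $q_j$ have been removed, and let $\beta_j(x):=B_j(x/q_j)$. Lemma~\ref{L:B} gives \eqref{E:summable}, and we define $a$ by \eqref{E:a}.

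On $Z:=(\prod_j\Z/q_j\Z)\times\T$ put $g(x,t):=\e(t)$ and
$$
R(x,t):=\Bigl(x+1,\ t+\sum_j\bigl(B_j((x_j+1)/q_j)-B_j(x_j/q_j)\bigr)\Bigr).
$$
By \eqref{E:slow} this is a continuous circle extension of a minimal rotation, so it has zero entropy. For $z:=R^{-1}(1,0)$ we have
$$
b(n):=g(R^nz)=\e\Bigl(\sum_j\bigl(B_j(n/q_j)-B_j(1/q_j)\bigr)\Bigr).
$$
Thus $a(n)=b(n)$ unless some $q_j$ divides $n$. Since $\sum_j1/q_j\le1/7$,
\begin{equation}\label{E:correlates}
\liminf_{N\to\infty}\ \mathrm{Re}\ \lE_{n\in[N]}\,a(n)\overline{b(n)}\ge5/7.
\end{equation}

Let $m\ne0$, let $\phi\colon\Z\to\U$ have period $Q$, and let $j\ge\max(|m|,Q)$. We claim that
\begin{equation}\label{E:uniform}
\sup_{z'\in Z}\bigl|\E_{h\in[L_j]}\,\phi(h)\,g^m(R^hz')\bigr|=O(|m|2^{-j}).
\end{equation}
By \eqref{E:slow}, the terms of index greater than $j$ change the phase by $O(|m|2^{-j})$. The function $\phi$ and the terms of index less than $j$ have period $L_j/q_j$, which is coprime to $q_j$. The Chinese remainder theorem and \eqref{E:mean} now give \eqref{E:uniform}.

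By \eqref{E:uniform}, every invariant measure annihilates the characters of $Z$ that are non-trivial on $\T$. Hence $(Z,R)$ is uniquely ergodic. The same estimate shows that $b\phi$ is locally aperiodic for every periodic $\phi$.

For each $J$, the sequence $a\overline b$ agrees with a periodic sequence except on the multiples of $q_1^J,\dots,q_J^J$ and of the $q_j$ with $j>J$. The upper density of this exceptional set tends to zero as $J\to\infty$. So $a$ is locally aperiodic.

If some Furstenberg system of $a$ satisfied the conclusion of Theorem~\ref{T:structure}(iv), the argument of Section~\ref{SS:iff} would contradict \eqref{E:correlates}. This proves part (i). \qed

\subsection{Logarithmic averages are necessary}
We use frequencies $\tau$ for which $\tau\log p$ is close to an integer at all small primes, as in \cite[Appendix~B]{MRT}. The concatenation of orbit segments at the end is a device from \cite{ALR}.

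Let $M$ be a compact quotient of $\mathrm{SL}_2(\R)$ by a lattice. Let $(u_t)$ and $(\gamma_s)$ be the horocycle and geodesic flows, normalized so that $\gamma_su_t\gamma_{-s}=u_{te^s}$. The map $u_1$ is uniquely ergodic, mixing, and of zero entropy \cite{Fu73,Gl}.

Choose a continuous $\phi\colon M\to\R$ such that $\Psi:=\e(\phi)$ is not constant. Put
$$
G:=\Psi-\int\Psi,\qquad v:=\int\Psi\,\overline G>0.
$$
Fix $w_0\in M$, and fix $\delta\in(0,1)$ such that $\|\Psi\circ\gamma_s-\Psi\|_\infty\le v/8$ for $|s|\le\delta$.

Let $\beta_j\colon\T\to\R$ be continuous with $\beta_j(x)=\phi(u_{jx}w_0)$ for $0\le x\le1-1/j$. Put $N_0:=1$. Choose integers $\tau_j\ge10N_{j-1}$ inductively, with $N_j:=j\tau_j$, so that
\begin{align}
\|\beta_j(\cdot+\tau_j\log n)-\beta_j\|_\infty&\le2^{-j}&&(n\le2N_{j-1}),\label{E:later}\\
\sum_{i<j}|\beta_i(\tau_i\log(n+h))-\beta_i(\tau_i\log n)|&\le1/j&&(n\ge N_j,\ 0\le h\le j).\label{E:earlier}
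\end{align}
Simultaneous Diophantine approximation provides arbitrarily large $\tau_j$ satisfying \eqref{E:later}, and \eqref{E:earlier} holds for all large $\tau_j$. With $\kappa_j(n):=\tau_j\log n\bmod1$, condition \eqref{E:summable} holds. Define $a$ by \eqref{E:a}.

Let $H_j:=\lfloor\sqrt j\rfloor$. Fill $(N_j,(1+\delta)N_j]$, up to a shorter remainder, with consecutive blocks $(n,n+H_j]$. Call a block \emph{good} if the fractional part of $\tau_j\log n$ is at most $1-(H_j+1)/j$. From one block to the next, $\tau_j\log n$ increases by between $H_j/(2j)$ and $H_j/j$, and its total increase tends to infinity. So the proportion of good blocks tends to $1$.

For $h\in[H_j]$ we have $j\tau_j\log(n+h)=j\tau_j\log n+hN_j/n+o(1)$. Write $N_j/n=e^s$, so that $|s|\le\delta$. By \eqref{E:later} and \eqref{E:earlier}, for each good block there are $w_n\in M$ and $c_n$ of modulus one such that
$$
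a(n+h)=c_n\Psi(u_{he^s}w_n)+o(1)=c_n\Psi(\gamma_su_h\gamma_{-s}w_n)+o(1),
$$
uniformly in the block and in $h\in[H_j]$. We now use the choice of $\delta$, the bound $|G|\le2$, and unique ergodicity. For large $j$, every good block satisfies
$$
\bigl|\E_{h\in[H_j]}\,a(n+h)\,\overline G(u_h\gamma_{-s}w_n)\bigr|\ge v/2.
$$
Hence there is a fourth root of unity $\omega$ such that, for infinitely many $j$, at least one fifth of the blocks satisfy
\begin{equation}\label{E:blocks}
\max_{w\in M}\ \mathrm{Re}\ \E_{h\in[H_j]}\,\omega\,a(n+h)\,\overline G(u_hw)\ge v/4.
\end{equation}

The blocks and the gaps between their groups partition $\N$ into intervals $(n,n']$ whose lengths tend to infinity. On each interval put $z(n+h):=u_hw$, where $w$ maximizes
$$
\mathrm{Re}\sum_{h=1}^{n'-n}\omega\,a(n+h)\,\overline G(u_hw).
$$
This maximum is non-negative because $\int G=0$. Continue $z$ to the non-positive integers as an orbit of $u_1$. Let $Z$ be the orbit closure of $z$ in $M^\Z$ under the shift $R$.

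The integers $n$ with $z(n+1)\ne u_1z(n)$ have zero upper Banach density. So every invariant measure on $Z$ is carried by true orbits of $u_1$. Therefore $(Z,R)$ is uniquely ergodic and measure theoretically isomorphic to $u_1$. By the variational principle it has zero topological entropy.

The function $g(z'):=\omega\,\overline G(z'(0))$ has mean zero. Taking $N$ to be the end of the last block of the $j$-th group, we get from \eqref{E:blocks}
$$
\limsup_{N\to\infty}\ \mathrm{Re}\ \E_{n\in[N]}\,a(n)\,g(R^nz)\ge\frac{\delta}{1+\delta}\cdot\frac v{20}>0.
$$
This proves part (ii). \qed

\begin{thebibliography}{99}

\bibitem{ALR} E. H. el Abdalaoui, M. Lema\'nczyk, T. de la Rue. Automorphisms with quasi-discrete spectrum, multiplicative functions and average orthogonality along short intervals. \emph{Int. Math. Res. Not.} (2017).

\bibitem{Berg} K. Berg. Quasi-disjointness in ergodic theory. \emph{Trans. Amer. Math. Soc.} 162 (1971); and Quasi-disjointness, products and inverse limits. \emph{Math. Systems Theory} 6 (1972).

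\bibitem{BR} V. Bergelson, F. K. Richter. Dynamical generalizations of the prime number theorem and disjointness of additive and multiplicative semigroup actions. \emph{Duke Math. J.} 171 (2022). arXiv:2002.03498.

\bibitem{CR} D. Charamaras, F. K. Richter. Asymptotic independence of $\Omega(n)$ and $\Omega(n+1)$ along logarithmic averages. Preprint.

\bibitem{Co} J.-P. Conze. Entropie d'un groupe ab\'elien de transformations. \emph{Z. Wahrsch. Verw. Gebiete} 25 (1972).

\bibitem{FH18} N. Frantzikinakis, B. Host. The logarithmic Sarnak conjecture for ergodic weights. \emph{Ann. of Math.} 187 (2018).

\bibitem{FH21} N. Frantzikinakis, B. Host. Furstenberg systems of bounded multiplicative functions and applications. \emph{Int. Math. Res. Not.} (2021). arXiv:1804.08556.

\bibitem{FHK} N. Frantzikinakis, B. Host, B. Kra. Multiple recurrence and convergence for sequences related to the prime numbers. \emph{J. Reine Angew. Math.} 611 (2007).

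\bibitem{FLR} N. Frantzikinakis, M. Lema\'nczyk, T. de la Rue. Furstenberg systems of pretentious and MRT multiplicative functions. arXiv:2304.03121.

\bibitem{Fu61} H. Furstenberg. Strict ergodicity and transformation of the torus. \emph{Amer. J. Math.} 83 (1961).

\bibitem{Fu63} H. Furstenberg. The structure of distal flows. \emph{Amer. J. Math.} 85 (1963).

\bibitem{Fu73} H. Furstenberg. The unique ergodicity of the horocycle flow. In \emph{Lecture Notes in Math.} 318, Springer, 1973.

\bibitem{Fu81} H. Furstenberg. \emph{Recurrence in ergodic theory and combinatorial number theory.} Princeton Univ. Press, 1981.

\bibitem{Gl} E. Glasner. \emph{Ergodic theory via joinings.} Amer. Math. Soc., 2003.

\bibitem{GLR} A. Gomilko, M. Lema\'nczyk, T. de la Rue. On Furstenberg systems of aperiodic multiplicative functions of Matom\"aki, Radziwi\l\l{} and Tao. arXiv:2006.09958.

\bibitem{GT10} B. Green, T. Tao. Linear equations in primes. \emph{Ann. of Math.} 171 (2010).

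\bibitem{GT12} B. Green, T. Tao. The M\"obius function is strongly orthogonal to nilsequences. \emph{Ann. of Math.} 175 (2012).

\bibitem{GTZ} B. Green, T. Tao, T. Ziegler. An inverse theorem for the Gowers $U^{s+1}[N]$-norm. \emph{Ann. of Math.} 176 (2012).

\bibitem{HK05} B. Host, B. Kra. Nonconventional ergodic averages and nilmanifolds. \emph{Ann. of Math.} 161 (2005).

\bibitem{HK18} B. Host, B. Kra. \emph{Nilpotent structures in ergodic theory.} Amer. Math. Soc., 2018.

\bibitem{Le} A. N. Le. Nilsequences and multiple correlations along subsequences. \emph{Ergodic Theory Dynam. Systems} 40 (2020).

\bibitem{Lei} A. Leibman. Host--Kra and Ziegler factors and convergence of multiple averages. In \emph{Handbook of dynamical systems}, vol.~1B, Elsevier, 2006.

\bibitem{MRT} K. Matom\"aki, M. Radziwi\l\l, T. Tao. An averaged form of Chowla's conjecture. \emph{Algebra Number Theory} 9 (2015).

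\bibitem{MRR} J. Moreira, F. K. Richter, D. Robertson. Disjointness for measurably distal group actions and applications. arXiv:1708.01934.

\bibitem{OAI} OpenAI. Ordinary two-point correlations of multiplicative functions. Preprint, 2026, github.com/openai/math.

\bibitem{Tao} T. Tao. The logarithmically averaged Chowla and Elliott conjectures for two-point correlations. \emph{Forum Math. Pi} 4 (2016).

\bibitem{TT1} T. Tao, J. Ter\"av\"ainen. The structure of logarithmically averaged correlations of multiplicative functions, with applications to the Chowla and Elliott conjectures. \emph{Duke Math. J.} 168 (2019).

\bibitem{TT2} T. Tao, J. Ter\"av\"ainen. Value patterns of multiplicative functions and related sequences. \emph{Forum Math. Sigma} 7 (2019).

\bibitem{WZ} T. Wooley, T. Ziegler. Multiple recurrence and convergence along the primes. \emph{Amer. J. Math.} 134 (2012).

\bibitem{Zi} R. Zimmer. Ergodic actions with generalized discrete spectrum. \emph{Illinois J. Math.} 20 (1976).

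\end{thebibliography}

\end{document}
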